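\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Poincar\'e's Theorem for Tiling Spaces]{A Short Proof of Poincar\'e's Theorem for One-Dimensional Tiling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a homeomorphism of a one-dimensional tiling space $\Omega$, with strongly pattern equivariant displacement and irrational rotation class $[\mu]$. Aliste-Prieto, Rand and Sadun proved that $F$ is locally semi-conjugate to a translation on a deformed space $\Omega_\mu$, and that $[\mu]$ decides whether there is an orbit-preserving semi-conjugacy to a translation on $\Omega$ itself. We give a short and direct proof. The semi-conjugacy is an explicit supremum. One inequality shows that it is pattern equivariant, and its continuity follows from this. We use no earlier semi-conjugacy theorem, no classification of shape changes, and no rotation numbers, and we do not assume unique ergodicity.
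\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e \cite{Poincare} showed that an orientation-preserving circle homeomorphism with irrational rotation number has a rotation as a factor. If $f:\R\to\R$ is a lift with translation number $\rho$, then a factor map is given by
\begin{equation}\label{eq-classical}
x\longmapsto \sup_{k\in\Z}\bigl(f^k(x)-k\rho\bigr).
\end{equation}
This function is monotone and turns $f$ into translation by $\rho$. Three questions remain:
\begin{enumerate}
\item Why is it finite?
\item Why does it descend to the circle?
\item Why is it continuous?
\end{enumerate}
The second question is trivial, since $f$ commutes with integer translations. It also settles the third: the range is invariant under the dense group $\Z+\rho\Z$, so there is no room for a jump. A non-periodic tiling has no translational symmetry. The purpose of this paper is to show that the three questions can nevertheless be answered for tiling spaces, in the same order and with little more effort.

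Rotation theory for maps of the line with almost periodic displacement is due to Kwapisz \cite{Kwapisz00}. Aliste-Prieto \cite{Aliste} treated pattern equivariant displacements (see also \cite{RS}), and proved that bounded mean motion and an irrational translation number yield a semi-conjugacy to a translation. Aliste-Prieto and J\"ager \cite{AJ} gave a short proof of a more general theorem. They obtain continuity on a minimal set from the Gottschalk--Hedlund theorem, and then extend it across the gaps of that set. Aliste-Prieto, Rand and Sadun \cite{ARS} replaced the rotation number with a cohomology class, and proved the theorems that concern us here.

\subsection{Statements of the theorems}

Throughout, $\Omega$ is the tiling space of a repetitive one-dimensional tiling with finite local complexity, and $\Gamma_s$ is translation by $s$. We write $\F(\Omega)$ for the set of homeomorphisms of $\Omega$ whose displacement is strongly pattern equivariant (sPE). Section \ref{sec-defn} contains the definitions, which are those of \cite{ARS}. That paper also assumes that $\Omega$ is uniquely ergodic; we do not.

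The first theorem allows us to speak of \emph{the} rotation class in the irrational case.

\begin{theorem}[{\cite[Theorem 2]{ARS}}]\label{thm-unique}
A map $F\in\F(\Omega)$ that has an irrational rotation class has no other rotation class.
\end{theorem}

The next two theorems together form the main result of \cite{ARS}.

\begin{theorem}[{\cite[Theorem 3 and Section 5.1]{ARS}}]\label{thm-poincare}
Let $F\in\F(\Omega)$ have an irrational rotation class $[\mu]$, and let $S:\Omega\to\Omega_\mu$ be the shape change by $\mu$. There is an sPE function $\Psi:\Omega\to\R$ such that
\[ H(T)=S(T)-\Psi(T) \]
is a local semi-conjugacy from $F$ to the translation $\Gamma_1$ of $\Omega_\mu$. In particular, $F$ is semi-conjugate to the time-one map of a flow on $\Omega$ with nowhere vanishing sPE velocity.
\end{theorem}

\begin{theorem}[{\cite[Theorems 4 and 5]{ARS}}]\label{thm-itself}
Let $F\in\F(\Omega)$ have an irrational rotation class $[\mu]$. The following are equivalent.
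\begin{enumerate}
\item $[\mu]\in\R\,dx\oplus H^1_{AN}(\Omega,\R)$.
\item There is a semi-conjugacy $J:\Omega\to\Omega$ from $F$ to some translation $\Gamma_\rho$ that maps every path component of $\Omega$ into itself.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{ARS}. It obtains Theorem \ref{thm-poincare} by changing shapes, invoking the theorem of \cite{Aliste} (for which one could substitute \cite{AJ}) to get a continuous semi-conjugacy, and then using continuity to prove pattern equivariance. It obtains Theorem \ref{thm-itself} by comparing the fibers of two semi-conjugacies and applying results of Julien and Sadun \cite{JS} on homeomorphisms of tiling spaces.

We prove pattern equivariance \emph{before} continuity. This is possible because a supremum of sPE functions is automatically lower semicontinuous, and a one-sided estimate is enough. Continuity then follows as it does on the circle, so the theorems of \cite{Aliste,AJ} are neither used nor reproved. For Theorem \ref{thm-itself}, one direction is a rescaling of the same supremum, and the other is read off from a single orbit of $F$.

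Several ingredients are borrowed. Suprema such as (\ref{eq-classical}) are familiar from the Gottschalk--Hedlund theorem \cite{GH}. They are used to build semi-conjugacies in \cite{Jager} and, with $\limsup$ in place of $\sup$, in \cite{Aliste,AJ,ARS}. The dense range argument belongs to the classical proof of Poincar\'e's theorem \cite[Section 11.2]{KH}. The idea behind Lemma \ref{lem-key}, that of choosing a return to a patch in nearly integer time, appears in \cite[Sections 4.2 and 5.1]{ARS}, where it is applied to functions already known to be continuous on the tiling space.

\section{Background and definitions}\label{sec-defn}

\subsection{Tilings}

A \emph{tiling} is a covering of $\R$ by labeled closed intervals with disjoint interiors. \emph{Finite local complexity} means that there are finitely many labels and that the label of a tile determines its length. Given a reference tiling $T$, we write
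\[ x\sim_r y \quad\text{if $T-x$ and $T-y$ agree on $[-r,r]$.} \]
This is an equivalence relation, and $x\sim_{r+|s|}y$ implies $x+s\sim_r y+s$. We assume that $T$ is \emph{repetitive}. That is, each class of each $\sim_r$ is relatively dense, meaning that it meets all intervals of some fixed length.

Two tilings are close if, after a small translation, they agree on a large interval around the origin. The \emph{tiling space} $\Omega$ is the closure of the orbit of $T$ under the translations $\Gamma_s(T)=T-s$. It is a compact metric space whose path components are the translation orbits. All of its tilings contain the same patches, so every orbit is dense, and if one tiling is periodic then all are. See \cite{Sadun} for these basic facts.

\subsection{Pattern-equivariant functions and forms}

A continuous function $u:\R\to\R$ is \emph{strongly pattern equivariant} (sPE) with radius $r$ if $x\sim_r y$ implies $u(x)=u(y)$. It is \emph{weakly pattern equivariant} (wPE) if for each $\epsilon>0$ there is an $r$ such that $x\sim_r y$ implies $|u(x)-u(y)|<\epsilon$. In either case $u(x)=U(T-x)$ for a unique continuous $U:\Omega\to\R$ \cite{Kellendonk}, and in particular $u$ is bounded. We call $U$ sPE when $u$ is.

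An sPE 1-form is a form $\beta=b(x)\,dx$ with $b$ sPE. A primitive $u$ of $\beta$ is Lipschitz, and if $b$ has radius $R_0$ then
\begin{equation}\label{eq-increments}
x\sim_{R_0+|s|}y\quad\Longrightarrow\quad u(x+s)-u(x)=u(y+s)-u(y).
\end{equation}
The sPE forms, modulo those with sPE primitives, make up $\check H^1(\Omega,\R)$ \cite{KP}. The classes of forms with wPE primitives are called \emph{asymptotically negligible}, and make up the subspace $H^1_{AN}(\Omega,\R)$.

The following case of the Gottschalk--Hedlund theorem \cite{GH} is well known. We include a proof to keep the paper self-contained. It is not needed for Theorem \ref{thm-poincare}.

\begin{lemma}\label{lem-GH}
A bounded primitive $u$ of an sPE form is wPE.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose $p,q$ with $u(q)-u(p)>\sup u-\inf u-\epsilon$, and let $r=R_0+|q-p|$. If $z\sim_r p$, then $u(z+q-p)-u(z)=u(q)-u(p)$ by (\ref{eq-increments}), which forces $u(z)<\inf u+\epsilon$. Choose $L$ such that every real number is within $L$ of such a $z$. If $x\sim_{r+L}y$, there is an $s\in[-L,L]$ with $y+s\sim_r x+s\sim_r p$. By (\ref{eq-increments}) again, $|u(x)-u(y)|=|u(x+s)-u(y+s)|<\epsilon$.
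\end{proof}

\subsection{Homeomorphisms and rotation forms}

A homeomorphism $F$ of $\Omega$ belongs to $\F(\Omega)$ if $F(T')=T'-\Phi(T')$ for all $T'\in\Omega$, where the \emph{displacement} $\Phi$ is sPE. Then $F(T-x)=T-f(x)$, where $f(x)=x+\Phi(T-x)$ is an increasing homeomorphism of $\R$. If $\Phi$ has radius $R_0$ and $D=\max|\Phi|$, then for every $k\in\Z$,
\begin{equation}\label{eq-iterates}
x\sim_{R_0+|k|D}y\quad\Longrightarrow\quad f^k(x)-x=f^k(y)-y.
\end{equation}
Indeed, $f$ commutes with translation by $y-x$ at all points within $|k|D$ of $x$, and these include $f^i(x)$ for $|i|\le|k|$.

An sPE form $\mu$ is a \emph{rotation form} for $F$, with radius $R$, if $y$ lies strictly between $f^{n_-}(x)$ and $f^{n_+}(x)$ whenever
\[ x\sim_R y,\qquad n_\pm\in\Z,\qquad n_-<\int_x^y\mu<n_+. \]
Each instance of this condition involves only a bounded patch, so any tiling in $\Omega$ can serve as the reference tiling. Adding the differential of an sPE function to $\mu$ does not change the integrals above once $R$ is large. Thus every representative of $[\mu]$ is a rotation form, and $[\mu]$ is called a \emph{rotation class}.

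For instance, if $F$ is the time-one map of a flow with nowhere vanishing sPE velocity $v$, then $\int_x^{f^n(x)}dx/v=n$, so $dx/v$ is a rotation form. This is \cite[Theorem 1]{ARS}, with its original proof.

\subsection{Shape changes, irrationality and locality}

Let $\mu=a(x)\,dx$ be a nowhere vanishing sPE form, and let
\[ m(x)=\int_0^x\mu. \]
By repetitivity $|a|$ is bounded away from zero, so $m$ is a bi-Lipschitz homeomorphism of $\R$. Add to the label of each tile a description of its surroundings out to the radius of $a$, and then move each vertex $x$ to $m(x)$. This \emph{shape change} \cite{CS} is a homeomorphism $S$ from $\Omega$ to a tiling space $\Omega_\mu$, and
\begin{equation}\label{eq-shape}
S(T-x)=S(T)-m(x).
\end{equation}
Hence $S^{-1}\circ\Gamma_t\circ S$ is the flow on $\Omega$ with sPE velocity $1/a$.

A cohomology class is \emph{irrational} if it has a nowhere vanishing representative $\mu$ for which $\Gamma_1$ is minimal on $\Omega_\mu$. We always use such a representative. Irrationality enters our proofs only through the following consequence.

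\begin{lemma}\label{lem-dense}
If $[\mu]$ is irrational, then for every $x\in\R$ and $r>0$ the set $\{m(z)+n : z\sim_r x,\ n\in\Z\}$ is dense in $\R$.
\end{lemma}

\begin{proof}
Let $t\in\R$ and $w_n=m^{-1}(t-n)$. The tilings $S(T-w_n)=S(T)-(t-n)$ form an orbit of $\Gamma_1$, so the tilings $T-w_n$ are dense in $\Omega$. In particular they approximate $T-x$. Thus for each $\delta>0$, some $w_n$ is within $\delta$ of a point $z\sim_r x$, and then $|m(z)+n-t|\le\delta\sup|a|$.
\end{proof}

A \emph{semi-conjugacy} from $F$ to $F'$ is a continuous surjection $H$ with $H\circ F=F'\circ H$. A semi-conjugacy to a translation, given on the orbit of $T$ by a function $h:\R\to\R$, is \emph{local} if the pullback $dh$ of $dx$ is sPE. Since $h$ need not be differentiable, this is understood to mean that the increments of $h$ satisfy (\ref{eq-increments}) for some $R_0$. It holds whenever $h-m$ is sPE.

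\section{Uniqueness and Poincar\'e's theorem}\label{sec-poincare}

Let $\mu$ be a rotation form for $F\in\F(\Omega)$, with radius $R$ and irrational class. The rotation forms of $F^{-1}$ are the negatives of those of $F$, and $\Omega_{-\mu}$ is the mirror image of $\Omega_\mu$. We therefore take $\mu>0$, and return to the negative case in the proof of Theorem \ref{thm-poincare}.

Given $x$, apply the definition of a rotation form to some $y>x$ with $y\sim_R x$, taking $n_-=0$. It gives $f^{n_+}(x)>x$ for large $n_+$, so $f(x)>x$. Thus $f^n(x)$ increases with $n$, and every rotation form $\nu$ with radius $R$ satisfies
\begin{equation}\label{eq-order}
n<\int_x^y\nu\ \Longrightarrow\ f^n(x)<y\ \Longrightarrow\ n\le\int_x^y\nu
\qquad(x\sim_R y,\ n\in\Z).
\end{equation}

\subsection{A one-sided test for pattern equivariance}

No continuity is assumed in the next lemma.

\begin{lemma}\label{lem-key}
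Let $g:\R\to\R$ and $u=g-m$. Suppose that:
\begin{enumerate}
\item[(a)] For each $x$ and each $\epsilon>0$ there is an $r$ such that $z\sim_r x$ implies $u(z)>u(x)-\epsilon$.
\item[(b)] If $z\sim_R y$, $n\in\Z$ and $m(z)+n<m(y)$, then $g(z)+n\le g(y)$.
\end{enumerate}
Then $u(x)=u(y)$ whenever $x\sim_R y$.
\end{lemma}

\begin{proof}
Let $x\sim_R y$ and $\epsilon>0$, and take $r\ge R$ as in (a). By Lemma \ref{lem-dense} there are $z\sim_r x$ and $n\in\Z$ with $m(y)-\epsilon<m(z)+n<m(y)$. Since $z\sim_R y$, conditions (b) and (a) give
\[ u(y)\ \ge\ u(z)+m(z)+n-m(y)\ >\ u(x)-2\epsilon. \]
Hence $u(y)\ge u(x)$. Now exchange $x$ and $y$.
\end{proof}

\subsection{Uniqueness of an irrational class}

This subsection is not used later.

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Let $\nu$ be another rotation form, with primitive $g$, and enlarge $R$ so that it serves for both forms. Condition (b) follows from the first implication of (\ref{eq-order}) for $\mu$ and the second for $\nu$. Taking $n$ as large as possible in (b), we see that $u=g-m$ satisfies $u(y)-u(z)\ge-1$ whenever $z\sim_R y$. So the Lipschitz function $u$ is bounded on a relatively dense set, and hence on $\R$. By Lemma \ref{lem-GH} it is wPE, which gives (a). By Lemma \ref{lem-key} it is sPE, and $\nu-\mu=du$.
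\end{proof}

\subsection{Construction of the semi-conjugacy}

\begin{prop}\label{prop-h}
The formula
\[ h(x)=\sup_{k\in\Z}\bigl(m(f^k(x))-k\bigr) \]
defines a continuous non-decreasing surjection $h:\R\to\R$ with $h\circ f=h+1$. The function $\psi=h-m$ is sPE with radius $R$.
\end{prop}

\begin{proof}
It is immediate that $h$ is non-decreasing and that $h\circ f=h+1$. We answer the three questions from the introduction.

\emph{Step 1: Finiteness.} Fix $x$. The set $\{m(y):y\sim_R x\}$ meets every open interval of some length $L$. For each $k$, choose $y\sim_R x$ with $k<m(y)-m(x)<k+L$. Then $f^k(x)<y$ by (\ref{eq-order}), so $m(f^k(x))-k<m(x)+L$.

\emph{Step 2: Pattern equivariance.} We apply Lemma \ref{lem-key} to $g=h$. We have $\psi=\sup_k\psi_k$, where $\psi_k(x)=\int_x^{f^k(x)}\mu-k$ is sPE by (\ref{eq-increments}) and (\ref{eq-iterates}). For (a), choose $k$ with $\psi_k(x)>\psi(x)-\epsilon$ and let $r$ be the radius of $\psi_k$. Under the hypotheses of (b), we have $f^n(z)<y$ by (\ref{eq-order}), so $h(z)+n=h(f^n(z))\le h(y)$. Thus $\psi$ is constant on each class of $\sim_R$.

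\emph{Step 3: Continuity.} By Step 2, the range of $h$ contains the numbers
\[ h(f^n(z))=\psi(0)+m(z)+n\qquad(z\sim_R0,\ n\in\Z), \]
which are dense by Lemma \ref{lem-dense}. A monotone function $\R\to\R$ with dense range is continuous and onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poincare}]
If $\mu>0$, take $h$ from Proposition \ref{prop-h}. If $\mu<0$, apply the proposition to $F^{-1}$ and $-\mu$, and let $h$ be the negative of the result. In both cases $h$ is onto and
\begin{equation}\label{eq-h}
h=m+\psi,\qquad \psi\text{ is sPE},\qquad h\circ f=h+1.
\end{equation}
Extend $\psi$ to $\Psi:\Omega\to\R$ and let $H(T')=S(T')-\Psi(T')$. This map is continuous, and $H(T-x)=S(T)-h(x)$ by (\ref{eq-shape}). So $H\circ F=\Gamma_1\circ H$ on a dense orbit, and hence everywhere. The image of $H$ is compact and contains the orbit of $S(T)$, so $H$ is onto. It is local because $h-m$ is sPE. Finally, $S^{-1}\circ H$ semi-conjugates $F$ to the time-one map of the flow with velocity $1/a$.
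\end{proof}

\section{Semi-conjugacy to a translation on $\Omega$ itself}\label{sec-itself}

We keep the function $h$ of (\ref{eq-h}), with $\mu$ of either sign. By Lemma \ref{lem-GH}, condition (1) of Theorem \ref{thm-itself} says exactly that
\begin{equation}\label{eq-linear}
m(x)-cx\ \text{ is bounded for some }c\in\R.
\end{equation}
In the second half of the proof we must control the displacement $\Theta$ of an arbitrary continuous orbit-preserving map. Kwapisz \cite{Kwapisz10} showed that such a displacement is continuous when the action is minimal and aperiodic. We only need a bound along one orbit of $F$, and we obtain it directly by a standard category argument.

\begin{proof}[Proof of Theorem \ref{thm-itself}]
Suppose that (1) holds, so that $m(x)-cx$ is wPE for some $c$. Since $m$ is unbounded, $c\ne0$. The function $h(x)/c-x$ is wPE, so it extends to a continuous $\Theta:\Omega\to\R$. The map $J(T')=T'-\Theta(T')$ preserves orbits and satisfies $J(T-x)=T-h(x)/c$. Just as for $H$, it follows that $J$ is onto and that $J\circ F=\Gamma_{1/c}\circ J$.

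Now suppose that (2) holds. If $T$ has period $p$, then (\ref{eq-linear}) holds with $c=m(p)/p$. Otherwise no tiling in $\Omega$ is periodic, so $J(T')=T'-\Theta(T')$ for a unique function $\Theta:\Omega\to\R$. The equation $J\circ F=\Gamma_\rho\circ J$ becomes
\begin{equation}\label{eq-cocycle}
\Phi-\rho=\Theta-\Theta\circ F.
\end{equation}

Let $X\subset\Omega$ be a minimal set of $F$. The sets $X_k=\{T'\in X:|\Theta(T')|\le k\}$, for $k=1,2,\ldots$, cover $X$. They are closed, since $J$ is continuous and $[-k,k]$ is compact. By Baire's theorem some $X_k$ has interior in $X$. By minimality and compactness, finitely many of the sets $F^i(X_k)$ cover $X$. Since $\Phi$ is bounded, (\ref{eq-cocycle}) shows that $\Theta$ is bounded on $X$.

Take the reference tiling $T$ in $X$, and let $x_n=f^n(0)$ for $n\in\Z$. By (\ref{eq-cocycle}) and (\ref{eq-h}), the two sequences
\[ x_n-n\rho=\Theta(T)-\Theta(F^n(T)),\qquad m(x_n)-n=\psi(0)-\psi(x_n) \]
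are bounded. The second bound shows that $x_n$ is unbounded. The first then shows that $\rho\neq0$ and that $\{x_n\}$ is relatively dense. The Lipschitz function $m(x)-x/\rho$ is bounded on this set, and hence on $\R$. This is (\ref{eq-linear}).
\end{proof}

\section{Examples}

Two examples show what the steps of Proposition \ref{prop-h} contribute.

\begin{example}[The circle]
Let $T$ be the periodic tiling by unit intervals, and let $f$ lift a circle homeomorphism with irrational translation number $\rho>0$. The classes of $\sim_1$ are the cosets of $\Z$. Since $f^n(x)-x-N$ has the sign of $n\rho-N$ for all integers $n$ and $N$, the form $dx/\rho$ is a rotation form. Here $\rho h$ is the function (\ref{eq-classical}), and Step 2 is automatic. So the one new step required for non-periodic tilings is Lemma \ref{lem-key}.
\end{example}

\begin{example}[A rational class]
Let $T$ be any repetitive tiling with vertex set $\Z$, and let $f=g+1$, where $g(x)=x+\frac1{10}\sin^2(\pi x)$. Then $f^k=g^k+k$ and $|g^k(x)-x|<1$. Since $x\sim_1y$ implies $y-x\in\Z$, the form $dx$ is a rotation form. Its class is rational, and $h(x)=\sup_k g^k(x)=\lceil x\rceil$. This function is finite, and $h(x)-x$ depends only on the pattern near $x$. However, its range is $\Z$, and Step 3 fails.
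\end{example}

\section{Conclusions and open problems}

The Poincar\'e theorem of \cite{ARS} rests on two facts:
\begin{enumerate}
\item A rotation form determines how orbits of $f$ are ordered relative to the occurrences of a patch, as in (\ref{eq-order}).
\item When the class is irrational, these occurrences are dense modulo one in the coordinate $m$.
\end{enumerate}
Neither fact involves an average, which is why unique ergodicity can be dropped. The last example of \cite{ARS} shows that rotation \emph{numbers} may fail to exist without that hypothesis. It does not conflict with our statements, since its map is conjugate to a translation on $\Omega_\mu$.

Aliste-Prieto, Rand and Sadun conjecture an analogue of Denjoy's theorem, namely that a $C^2$ map with irrational rotation class is conjugate to a translation. Our argument uses no smoothness and leaves this question open.

\end{document}
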